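\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\udim}{\overline{\dim}}

\begin{document}
\title[On Kahane's energy criterion]{On Kahane's energy criterion for Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahane conjectured that the Gaussian multiplicative chaos with covariance kernel $K$ acts fully on a measure if and only if this measure is a countable sum of measures of finite energy for $e^{K/2}$. Sato and Tamashiro showed that, for general kernels, finite energy for $e^{sK}$ is not sufficient for any $s<1$. We prove that $1/2$ is nevertheless the exact threshold, for every measure, as soon as $K=c\log(1/|\rho|)+O(1)$ on an open subset of $\R^d$, with $\rho(x,y)$ of class $C^\infty$. No metric, stationarity or scaling property is assumed, and $\rho$ may vanish off the diagonal. The statement is false in class $C^r$, for every finite $r$. We also determine the lower Hausdorff dimension of the image of the limit measure under an arbitrary bounded Borel map. The main step is a structure theorem: smoothness and positive definiteness force the superlevel sets of $K$ to be, approximately, unions of product sets with small overlap.
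\end{abstract}

\maketitle

\section{Introduction}

Gaussian multiplicative chaos was introduced by Kahane \cite{K85} to give a meaning to Mandelbrot's log-normal model of turbulence \cite{Man}. It is the continuous counterpart of the multiplicative cascades studied in \cite{KP}, and it has become a basic object in random geometry (see \cite{RV}). A chaos is an operator on measures, and the first problem of the theory is to describe the measures it preserves and those it destroys.

Let $T$ be a compact metric space. A kernel $K:T\times T\to[0,\infty]$ is \emph{$\sigma$-positive} if $K=\sum_{n\ge1}K_n$, where the $K_n$ are continuous, non-negative and of positive type. We use the same definition on open subsets of $\R^d$. Let $X_n$, $n\ge1$, be independent, jointly measurable, centered Gaussian fields with covariances $K_n$, and set
\[
Q_n(x)=\exp\sum_{j\le n}\Big(X_j(x)-\frac12K_j(x,x)\Big).
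\]
If $\nu$ is a finite Borel measure on $T$, the martingale $Q_n\cdot\nu$ almost surely converges weakly to a random measure $Q\cdot\nu$. One says that $\nu$ is \emph{$Q$-regular}, or that $Q$ acts fully on $\nu$, if $\E(Q\cdot\nu)=\nu$, and that $\nu$ is \emph{$Q$-singular} if $Q\cdot\nu=0$ almost surely \cite{K87}.

A second moment computation shows that $\nu$ is $Q$-regular if the energy
\[
I_s(\nu)=\iint e^{sK(x,y)}\,\nu(\dd x)\nu(\dd y)
\]
is finite for $s=1$. When $K=c\log(1/\mathrm{dist})+O(1)$ for a distance on $T$, Kahane proved that any $s>1/2$ is enough, and under further assumptions that the value $1/2$ is sharp (see \cite{K85} and \cite[Section 2.1]{RV}). He conjectured that, for every kernel, the $Q$-regular measures are the countable sums of measures with $I_{1/2}<\infty$. Sato and Tamashiro \cite{ST} disproved this: for every $s<1$, the condition $I_s(\nu)<\infty$ is not sufficient in general. Shamov \cite[Section 1.5]{Sh} records the problem of finding a correct replacement for Kahane's condition.

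To our knowledge, the sharp thresholds known for general measures rest on a metric or on a tree. For Mandelbrot cascades, Barral and Jin \cite[Theorem 2.3]{BJ} showed that, outside a critical case, regularity and singularity of an arbitrary measure are decided by comparing its local dimension with the entropy of the weights. They also bounded the dimensions of the limit measure, and applied these results to projections and to self-affine carpets. For Euclidean logarithmic kernels and singular measures, see \cite{Ber,La}. All these arguments use the fact that the points which are strongly correlated with a given point form a ball, and so are strongly correlated with each other. This already fails for the sum of two independent log-correlated fields, each depending on one coordinate of the plane.

In this paper we show that no geometric assumption is needed when the singularity of the kernel is smooth. Suppose that $K$ is $\sigma$-positive on an open subset of $\R^d$ and that
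\begin{equation}\label{intro}
K(x,y)=c\log\frac1{|\rho(x,y)|}+O(1),\qquad c>0,\quad \rho\in C^\infty .
\end{equation}
We prove that every measure with $I_s<\infty$ for some $s>1/2$ is $Q$-regular, and that for each $s<1/2$, every $Q$-regular measure is a countable sum of measures with $I_s<\infty$ (Theorem~\ref{main}). Thus Kahane's condition gives the exact critical parameter for all these kernels and all measures. For stationary singularities and Lebesgue measure, this parameter is determined by the real log canonical threshold of $\rho$ (Corollary~\ref{leb}). The smoothness assumption cannot be lowered to any finite order: with $\rho\in C^r$, no exponent $s<1$ is sufficient (Theorem~\ref{counter}). We also obtain an exact formula for the lower Hausdorff dimension of the Borel images of $Q\cdot\nu$ (Theorem~\ref{image}). For the usual Euclidean chaos $\mu$, it applies to the images of the powers $\mu^{\otimes n}$ (Corollary~\ref{power}).

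These results come from a deterministic statement about kernels of positive type of the form \eqref{intro} (Theorem~\ref{structure}), which takes the place of the triangle inequality.

\section{Results}

\subsection{Energies and dimensions associated with a kernel}\label{prelim}

All measures are finite, non-negative and Borel, and $\|\nu\|$ is the total mass of $\nu$. Let $F:T\times T\to(-\infty,\infty]$ be Borel and bounded below. We denote by $\mathcal R(F)$ the set of measures which are countable sums of measures $\nu'$ with $\iint e^F\dd\nu'\dd\nu'<\infty$. By the Radon--Nikodym theorem, $\nu\in\mathcal R(F)$ if and only if $\nu$ is carried by countably many Borel sets $E$ with $\iint_{E\times E}e^F\dd\nu\,\dd\nu<\infty$. So this property depends only on the null sets of $\nu$. The set $\mathcal R(F)$ is analytic, hence universally measurable.

With the convention $0\cdot\infty=0$, define for $\nu\ne0$
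\[
\ldim_K(\nu)=\sup\{s\ge0:\ \nu\in\mathcal R(sK)\},\qquad
\udim_K(\nu)=\sup\{\ldim_K(\nu'):\ 0\ne\nu'\le\nu\}.
\]
The basic example is the $\sigma$-positive kernel on $\R^d$ given by
\[
K_0(x,y)=\int_1^\infty e^{-t^2|x-y|^2}\,\frac{\dd t}t ,
\]
which equals $\log(1/|x-y|)+O(1)$ on compact sets. For it, these two numbers are the lower and upper Hausdorff dimensions $\ldim_H(\nu)$ and $\udim_H(\nu)$ (see \cite{Fan}).

We will use the following facts from the general theory \cite{K85,K87}. If $f\in L^1(\nu)$, then $\int fQ_n\,\dd\nu\to\int f\,\dd(Q\cdot\nu)$ almost surely. The map $\nu\mapsto Q\cdot\nu$ commutes with countable sums, and countable sums and restrictions of $Q$-regular measures are $Q$-regular. The measure $\E(Q\cdot\nu)\le\nu$ is $Q$-regular \cite[Theorem 4]{K87}. Removing finitely many $X_n$ does not change the null sets of $Q\cdot\nu$, so measurable properties of this measure class obey the zero-one law.

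We also need Kahane's composition principle (see \cite{K85,WW}), whose short proof we recall.

\begin{proposition}\label{comp}
Let $Q$ and $Q'$ be independent chaos with kernels $K$ and $K'$, so that $QQ'=(Q_nQ'_n)_{n\ge1}$ has kernel $K+K'$. Then $\nu$ is $QQ'$-regular if and only if $\nu$ is $Q$-regular and $Q\cdot\nu$ is almost surely $Q'$-regular. In this case $QQ'\cdot\nu=Q'\cdot(Q\cdot\nu)$.
\end{proposition}

\begin{proof}
The variables $Z_{m,n}=\int Q_mQ'_n\,\dd\nu$ form a two-parameter martingale, with iterated limit $Z=\lim_n\lim_mZ_{m,n}=\|Q'\cdot(Q\cdot\nu)\|$. The first condition says that this martingale is uniformly integrable, and the second one that $\E Z=\|\nu\|$. The first implies the second. Conversely, by Fatou's lemma, $Z_{m,n}$ dominates the corresponding conditional expectation of $Z$, and the two are equal if $\E Z=\|\nu\|$. This gives uniform integrability and $Z_{n,n}\to Z$. For the last claim, apply this to $f\nu$ with $f\ge0$ continuous.
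\end{proof}

\subsection{Results for kernels with smooth singularities}

Write $F\sim F'$ if for every $\epsilon\in(0,1)$ and every compact set, there is a constant $C$ such that
\[
(1-\epsilon)F'-C\le F\le(1+\epsilon)F'+C
\]
on this set. A \emph{smooth logarithmic kernel} on an open set $U\subset\R^d$ is a function
\begin{equation}\label{L}
L(x,y)=\sum_{i=1}^qc_i\log\frac1{|\rho_i(x,y)|},\qquad c_i>0,\quad\rho_i\in C^\infty(U\times U,\R),
\end{equation}
such that $L\sim\widetilde K$ for some $\sigma$-positive kernel $\widetilde K$ on $U$. For a $\sigma$-positive kernel $K$ on $T$, we consider the following property.
\begin{itemize}
\item[{\bf (S)}] There are a smooth logarithmic kernel $L$ on some $U$ and a continuous map $\phi:T\to U$ such that $K(x,y)\sim L(\phi(x),\phi(y))$.
\end{itemize}
The kernels \eqref{intro} satisfy {\bf (S)} on every compact set, with $\phi$ the inclusion. Property {\bf (S)} is preserved by sums and by multiplication by positive constants.

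\begin{theorem}\label{main}
Suppose that $K$ satisfies {\bf (S)}, and let $\nu\neq0$ be any measure on $T$.
\begin{itemize}
\item[(a)] If $\ldim_K(\nu)>1/2$, then $\nu$ is $Q$-regular.
\item[(b)] If $\nu$ is $Q$-regular, then $\ldim_K(\nu)\ge1/2$. If $\udim_K(\nu)<1/2$, then $\nu$ is $Q$-singular.
\item[(c)] If $\ldim_K(\nu)>1/2$ and $K'$ is another $\sigma$-positive kernel satisfying {\bf (S)}, then almost surely
\[
\ldim_{K'}(Q\cdot\nu)=\sup\big\{t\ge0:\ \nu\in\mathcal R(\tfrac12K+tK')\big\}.
\]
In particular, $\ldim_K(Q\cdot\nu)=\ldim_K(\nu)-1/2$.
\end{itemize}
\end{theorem}

Let $Q^\gamma$ denote the chaos with kernel $\gamma^2K$. By the theorem, $\nu$ ceases to be $Q^\gamma$-regular exactly when $\gamma^2$ crosses $2\,\ldim_K(\nu)$, and becomes $Q^\gamma$-singular exactly when $\gamma^2$ crosses $2\,\udim_K(\nu)$.

\begin{corollary}\label{leb}
Let $K$ be $\sigma$-positive on $\R^d$, with $K(x,y)\sim\log(1/|\rho(x-y)|)$ and $\rho\in C^\infty(\R^d)$. Let
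\[
\lambda(\rho)=\sup\{s\ge0:\ |\rho|^{-s}\text{ is integrable near }0\}
\]
be the real log canonical threshold of $\rho$ at $0$. Lebesgue measure on a cube is $Q^\gamma$-regular if $\gamma^2<2\lambda(\rho)$, and $Q^\gamma$-singular if $\gamma^2>2\lambda(\rho)$.
\end{corollary}

\begin{remark}
(1) A doubling metric space, with its distance raised to the power $1/2$, has a bi-Lipschitz embedding in some $\R^d$ \cite{As}. So {\bf (S)} holds for Kahane's kernels $c\log(1/\mathrm{dist})+O(1)$ on such a space. In particular it holds for log-normal Mandelbrot cascades, for which (a) and (b) are the criteria of \cite[Theorem 2.3]{BJ}. It also holds for kernels unrelated to any distance. Examples are $\sum_ic_iK_0(f_i(x),f_i(y))$ with arbitrary continuous maps $f_i$, and the covariance $\sum_{i,j}K_0(x_i,y_j)$ of $X(x_1)+\dots+X(x_n)$, where $X$ is log-correlated. No decomposition of this kind is assumed in {\bf (S)}.

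(2) Theorem~\ref{main} does not decide the critical case, and the strict inequality in (a) cannot be replaced by $\nu\in\mathcal R(K/2)$. Indeed, consider on the binary tree the cascade with Gaussian log-weights of variance $\kappa<2\log2$, and a measure whose non-zero masses on cylinders of generation $n$ are comparable to $n^{-2}e^{-n\kappa/2}$. Then $I_{1/2}(\nu)<\infty$. However, $\nu$ is $Q$-singular by \cite[Theorem 2.1(i)]{BJ} and the law of the iterated logarithm.
\end{remark}

The phenomenon discovered in \cite{ST} reappears if $C^\infty$ is replaced by any finite order of differentiability.

\begin{theorem}\label{counter}
For every $s\in(0,1)$ there are a $\sigma$-positive kernel $K$ on $\R$ and a compactly supported probability measure $\nu$ such that:
\begin{itemize}
\item[(i)] for every integer $r$, there are $c>0$ and $\rho\in C^r(\R^2)$, vanishing only on the diagonal, with $K=c\log(1/\rho)+O(1)$ on compact sets;
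\item[(ii)] $I_s(\nu)<\infty$, and $\nu$ is $Q$-singular.
\end{itemize}
\end{theorem}

\subsection{The structure of smooth logarithmic kernels}

On a tree, the set $\{K\ge k\}$ is a disjoint union of squares $A\times A$. We introduce a weak form of this property.
\begin{itemize}
\item[{\bf (P)}] For every $\epsilon>0$ and every large enough real number $k$, there is a finite family $\mathcal P_k$ of pairs $(A,B)$ of non-empty compact subsets of $T$ such that
\[
\{K\ge k\}\subset\bigcup_{(A,B)\in\mathcal P_k}A\times B\subset\{K>(1-\epsilon)k\},
\]
and each point of $T$ lies in $A\cup B$ for at most $e^{\epsilon k}$ of these pairs.
\end{itemize}
Under {\bf (S)}, call $x\in T$ \emph{flat} if one of the $\rho_i$ vanishes to infinite order at $(\phi(x),\phi(x))$. Flat points form a closed set, which will turn out to be null for every $Q$-regular measure.

\begin{theorem}\label{structure}
If $K$ satisfies {\bf (S)} and $T$ contains no flat point, then $K$ satisfies {\bf (P)}.
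\end{theorem}

\begin{remark}
(1) Positivity is essential. For $\rho(x,y)=|x-y|^2-1$ in the plane, $\log(1/|\rho|)$ does not satisfy {\bf (P)}, because circles are curved.

(2) The proof studies the walk in $\{K\ge k\}$ which moves $x$ and $y$ in turn. Smoothness implies that the range of this walk essentially stops growing after a bounded number of steps. Positivity then implies that $K$ stays close to $k$, or above it, on this whole range.

Several ingredients have antecedents. Taylor approximation on small cubes followed by semialgebraic reparametrisation, with the resulting gap between $C^\infty$ and $C^r$, is Yomdin's method \cite{Yo}. Describing a relation by two families of vector fields, and following their flows, is the approach of Tao and Wright \cite{TW} to Radon transforms, after \cite{NSW}. The Hilbert space step is inspired by the work of Chevalier and Hrushovski \cite{CH} on definable inner products taking finitely many values, and by Tao's algebraic regularity lemma \cite{Tao}. Bolthausen and Kistler \cite{BK} found tree-like behaviour in an explicit non-hierarchical Gaussian model.
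\end{remark}

\subsection{Applications to the geometry of the limit measures}

\begin{theorem}\label{image}
Suppose that $K$ satisfies {\bf (S)} and $\ldim_K(\nu)>1/2$. Let $\pi:T\to\R^m$ be a bounded Borel map. Almost surely, $\ldim_H(\pi_*(Q\cdot\nu))$ is the supremum of the $t\ge0$ such that $\nu$ is a countable sum of measures of finite energy for the kernel
\[
e^{K(x,y)/2}\,|\pi(x)-\pi(y)|^{-t}.
\]
\end{theorem}

Neither $\nu$ nor $\pi$ needs any invariance. For instance, $Q$ may be a log-normal cascade and $\pi$ the coding map of any self-affine set, with or without overlaps. For explicit entropy formulas on carpets and sponges, with general weights and with Bernoulli or certain ergodic measures, see \cite{BF,BJ}. For linear projections of planar chaos, see \cite{FJ}.

\begin{corollary}\label{power}
Let $T\subset\R^d$, $K=\gamma^2\log(1/|x-y|)+O(1)$, $\ldim_H(\nu)>\gamma^2/2$ and $\mu=Q\cdot\nu$. Let $\pi:T^n\to\R^m$ be a bounded Borel map. Almost surely, $\ldim_H(\pi_*\mu^{\otimes n})$ is the supremum of the $t\ge0$ such that $\nu^{\otimes n}$ is a countable sum of measures of finite energy for the kernel
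\[
|\pi(x)-\pi(y)|^{-t}\prod_{i=1}^n|x_i-y_i|^{-\gamma^2/2}.
\]
\end{corollary}

This covers the convolution powers of $\mu$, and the distributions of distances, angles or volumes spanned by points sampled from $\mu$.

\medskip

{\bf Organisation of the rest of the paper.} Section~\ref{pfstructure} contains the proof of Theorem~\ref{structure}, from which Theorem~\ref{main} is deduced in Section~\ref{pfmain}. The example of Theorem~\ref{counter} is built in Section~\ref{pfcounter}. The remaining statements are proved in Section~\ref{pfappl}.

\section{Proof of Theorem~\ref{structure}}\label{pfstructure}

Property {\bf (P)} is invariant under the relation $\sim$, and passes to preimages under continuous maps. We may therefore assume that $T\subset U$, that $\phi$ is the inclusion, and that $K\sim L$ is $\sigma$-positive on $U$. Shrink $U$, make an affine change of variables, and multiply the $\rho_i$ by constants. We may then also assume that $U\subset(0,1)^d$, that $|\rho_i|\le1$, that each derivative of $\rho_i$ is bounded, and that $K\sim L$ holds uniformly on $U\times U$.

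In this section distances are taken in the supremum norm, and $\Box=[-1,1]^d$.

\subsection{Polynomial estimates and mollification}

\begin{lemma}\label{poly}
Given $n,D\ge1$, there are $c,C>0$ such that the following holds for every polynomial $P$ of degree at most $D$ on $\R^n$.
\begin{itemize}
\item[(i)] $\sup_{[-2,2]^n}|P|\le C\sup_{[-1,1]^n}|P|$.
\item[(ii)] $\sup_{[-1,1]^n}|P|\le C\sup_\tau|P(\tau)|$, where $\tau$ ranges over the points of $[-1,1]^n$ with at most $D$ non-zero coordinates.
\item[(iii)] If $f\in C^{D+1}([-1,1]^n)$ has derivatives of order $D+1$ bounded by $c\sup|f|$, in particular if $f=P$, then the mean of $\log|f|$ over $[-1,1]^n$ is at least $\log\sup|f|-C$.
\end{itemize}
\end{lemma}

\begin{proof}
Items (i) and (ii) compare norms on a finite-dimensional space. The right-hand side of (ii) is a norm because each monomial involves at most $D$ variables.

For (iii), normalise $\sup|f|=1$. If $c$ is small, the Taylor polynomial of degree $D$ at any point is within $1/2$ of $f$ on the cube. Hence all derivatives of order at most $D+1$ are bounded, and at each point some directional derivative of order $j\le D$ is bounded away from $0$. It remains so on a ball of fixed radius. If $j\ge1$ and $|g^{(j)}|\ge a$ on an interval, then $\{|g|\le\lambda\}$ has length at most $C_j(\lambda/a)^{1/j}$ (see \cite{CCW}). Applying this on parallel lines, we find that $\{|f|\le\lambda\}$ has measure $O(\lambda^{1/D})$, which gives (iii).
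\end{proof}

For small $\delta>0$, and $u,u'$ independent and uniform in $\Box$, set
\[
K^\delta(x,y)=\E K(x+\delta u,y+\delta u'),\qquad
\rho_i^\delta(x,y)=\sup_{(x+\delta\Box)\times(y+\delta\Box)}|\rho_i| .
\]

\begin{lemma}\label{moll}
There are a compact neighbourhood $T'\subset U$ of $T$ and an integer $N$ such that, as $\delta\to0$, uniformly on $T'\times T'$,
\[
\rho_i^\delta\ge\delta^N\quad\text{and}\quad K^\delta=\sum_ic_i\log\frac1{\rho_i^\delta}+o\Big(\log\frac1\delta\Big).
\]
\end{lemma}

\begin{proof}
Consider a compact subset of $U\times U$ on which no $\rho_i$ vanishes to infinite order. There is $N\ge2$ such that, on this set, the largest derivative of order less than $N$ of each $\rho_i$ is bounded away from $0$. By Taylor's formula $\rho_i^\delta\ge c\,\delta^{N-1}$ for small $\delta$, while the derivatives of order $N$ of $(u,u')\mapsto\rho_i(x+\delta u,y+\delta u')$ are $O(\delta^N)$. Lemma~\ref{poly}(iii) and $K\sim L$ give both conclusions on this set.

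This applies to the diagonal of $T$, so $K^\delta(x,x)=O(\log(1/\delta))$ for $x\in T$. Since $K^\delta$ is a sum of kernels of positive type, the Cauchy--Schwarz inequality gives the same bound on $T\times T$. At a point where some $\rho_i$ vanishes to infinite order, $K^\delta/\log(1/\delta)\to\infty$. So there is no such point in $T\times T$. As these points form a closed set, there is none in $T'\times T'$ for a suitable $T'$.
\end{proof}

On $T'$ the kernel $K^\delta$ is a bounded sum of continuous kernels of positive type. Thus there is a Borel map $h$ from $T'$ to a separable Hilbert space $H$ with
\begin{equation}\label{h}
K^\delta(x,y)=\langle h(x),h(y)\rangle_H,\qquad\|h(x)\|_H^2=O(\log(1/\delta)).
\end{equation}

\subsection{Charts for semialgebraic relations}

A \emph{double chart} consists of an open set $\mathcal O\subset[0,1]^d\times[0,1]^d$ and maps $s,t:\mathcal O\to[0,1]^d$ such that $(x,y)\mapsto(x,s)$ and $(x,y)\mapsto(t,y)$ are $C^r$ diffeomorphisms of $\mathcal O$ onto open sets. Its \emph{fields} are the $\partial/\partial s_j$, computed in the coordinates $(x,s)$, and the $\partial/\partial t_j$, computed in the coordinates $(t,y)$. The flows of the former preserve $x$, and those of the latter preserve $y$.

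The complexity of a semialgebraic set, or of the graph of a map, is a bound on the number and the degrees of the polynomials describing it. We use two standard facts (see \cite[Chapters 2, 3 and 7]{vdD}). A fixed first-order formula, applied to sets of bounded complexity and to arbitrary real parameters, defines a set of bounded complexity. Also, for fixed $r$, a bounded set of bounded complexity is a union of boundedly many $C^r$ cells of bounded complexity. Such a cell is either Lebesgue null, or is the open region between the graphs of two $C^r$ functions of all the coordinates but the last.

\begin{lemma}\label{charts}
Given positive integers $d,r,m,J$ and a bound on complexity, there is a constant $C$ with the following property. Let $Z\subset[0,1]^{2d}$ be semialgebraic with this complexity, and let $M\ge2$. Up to a set of measure $CM^{-J}$, the set $Z$ is covered by at most $C$ sets $G$, each contained in the domain $\mathcal O\subset Z$ of a double chart such that:
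\begin{itemize}
\item[(i)] $|Y_1\cdots Y_jf|\le M^j$ on $\mathcal O$, for all $j\le r$, all fields $Y_1,\dots,Y_j$, and every coordinate $f$ of $x$ or $y$;
\item[(ii)] starting from any point of $G$, one can follow any $m$ fields in succession, each for any time in $[-1/M,1/M]$, without leaving $\mathcal O$.
\end{itemize}
\end{lemma}

\begin{proof}
We describe an operation on a double chart $(\mathcal O_0,s,t)$ of bounded complexity. For a field $Y$, call a subset of $\mathcal O_0$ \emph{$Y$-thin} if it contains no orbit segment of $Y$ of duration larger than $2/M$.

For $1\le j\le r$, let $\mathcal O_j$ be the open subset of $\mathcal O_{j-1}$ on which all the $|Y_1\cdots Y_jf|$ are less than $M^j$. The function $g=Y_2\cdots Y_jf$ satisfies $|g|\le M^{j-1}$ on $\mathcal O_{j-1}$. By the mean value theorem, $\mathcal O_{j-1}\cap\{|Y_1g|\ge M^j\}$ is $Y_1$-thin.

For $r<j\le r+m$, let $\mathcal O_j$ be the set of points whose orbit under each field is defined, and stays in $\mathcal O_{j-1}$, for times in $[-1/M,1/M]$. The points of $\mathcal O_{j-1}$ which fail this test for a given $Y$ form a $Y$-thin set, since the midpoint of a longer segment would pass it.

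The set $G=\mathcal O_{r+m}$ and the restriction of the chart to $\mathcal O=\mathcal O_r$ satisfy (i) and (ii). The rest of $\mathcal O_0$ is a union of boundedly many thin sets. These have bounded complexity, because the flows are translations in semialgebraic coordinates.

Take one of them, say thin for $\partial/\partial s_j$. Decompose it into $C^r$ cells in the coordinates $(x,s)$, with $s_j$ placed last, and discard the null cells. An open cell has the form $\{\alpha<s_j<\beta\}$, with $\beta-\alpha\le2/M$ by thinness. On it, replace $s_j$ by $M(s_j-\alpha)/2$ and keep the other coordinates. We get a new double chart of bounded complexity, in which $\det\partial_ys$ has been multiplied by $M/2$ and $t$ is unchanged. Sets which are thin for $\partial/\partial t_j$ are treated symmetrically.

Start from the interior of $Z$, with $s=y$ and $t=x$; the boundary of $Z$ is null. Apply the operation, then apply it to all the new charts, and so on, $2J$ times. Boundedly many charts remain. In each of them, $|\det\partial_ys|\ge(M/2)^J$ everywhere or $|\det\partial_xt|\ge(M/2)^J$ everywhere. Since $(x,s)$ and $(t,y)$ are injective with values in $[0,1]^{2d}$, the domain has measure at most $(2/M)^J$.
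\end{proof}

\subsection{Construction of the product sets}

Fix $\epsilon\in(0,1)$ and an integer $n\ge2$ with $n\epsilon\ge\max_i1/c_i$. With $N$ as in Lemma~\ref{moll}, set
\[
M=e^{\epsilon k},\quad\eta=M^{-2},\quad\delta=M^{-n},\quad r=n(N+1),\quad D=r^2,\quad m=30\,dD .
\]
Thus $M^{-r}=\delta^{N+1}$. We let $k\to\infty$. The terms $O(\cdot)$ and $o(\cdot)$ may depend on $\epsilon$, but they are uniform over all the sets and points chosen below. We write $a\approx b$ for $a-b=o(k)$.

\subsubsection*{Step 1. Reduction to semialgebraic relations}
Cover $T$ by $O(M^d)$ cubes of side $1/M$ which meet $T$. Let $(x,y)\in T\times T$ with $K(x,y)\ge k$, and let $I\ni x$ and $I'\ni y$ be two of these cubes. Let $k_i$ be the integer part of $\min\{\log(1/|\rho_i(x,y)|),\,k/c_i\}$. Then
\[
\sum_ic_ik_i\ge k-o(k)\quad\text{and}\quad e^{-k_i}\ge\delta .
\]
Let $P_i$ be the Taylor polynomial of degree $r-1$ of $\rho_i$ at the centre of $I\times I'$. On the enlarged cube $3I\times3I'\subset T'\times T'$ we have
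\begin{equation}\label{taylor}
|P_i-\rho_i|=O(\delta^{N+1}).
\end{equation}
Put
\[
Z=\{z\in2I\times2I':\ |P_i(z)|\le C_0e^{-k_i}\text{ for all }i\}.
\]
The $\rho_i$ are Lipschitz, so for a suitable constant $C_0$ the set $Z$ contains the $\delta$-neighbourhood of $(x,y)$. For the same reason $\rho_i^\delta=O(e^{-k_i})$ on $Z$, hence
\begin{equation}\label{onZ}
K^\delta\ge k-o(k)\quad\text{on }Z.
\end{equation}

As $(x,y)$ varies we obtain $O(k^qM^{2d})$ sets $Z$, of bounded complexity. Apply Lemma~\ref{charts} to each of them, with $J=2d(n+1)+1$. The union of the exceptional sets has measure $o(\delta^{2d})$, so some translate $\mathcal L$ of the lattice $\delta\mathbb Z^{2d}$ avoids it. We have thus found $O(k^qM^{2d})$ sets $G$ such that
\begin{equation}\label{cover}
\text{each point of $\{K\ge k\}\cap T^2$ is within $\delta$ of one of the sets $G\cap\mathcal L$.}
\end{equation}
From now on we fix one set $G$, together with its chart and the corresponding $Z$ and $P_i$.

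\subsubsection*{Step 2. Walks}
A \emph{$V$-move} with parameter $\tau\in\Box$ sends the point of coordinates $(x,s)$ to the point of coordinates $(x,s+\eta\tau)$. A \emph{$W$-move} sends $(t,y)$ to $(t+\eta\tau,y)$. By Lemma~\ref{charts}(ii), any $30D$ successive moves can be performed from a point of $G$, and they stay in $Z$. No walk used below is longer than this.

For a word $w$ in the letters $V$ and $W$, let $w(\zeta)$ be the set of points reached from $\zeta$ by performing the moves of $w$ from left to right, with arbitrary parameters. Let $\bar w$ be the reversed word. Then $\zeta'\in w(\zeta)$ implies $\zeta\in\bar w(\zeta')$.

The endpoint of a walk from $z\in G$, as a function of all the parameters,
\begin{equation}\label{endpoint}
\text{is within $O(\delta^{N+1})$ of a polynomial map of degree less than $r$.}
\end{equation}
To see this, write the walk as a succession of flows, and let $f$ be a coordinate of $x$ or $y$. Expand $f$ along the last flow by Taylor's formula. Expand the resulting coefficients $Y^jf$ along the previous flow, and continue back to $z$, always stopping at total order $r$. By Lemma~\ref{charts}(i), each remainder is $O((\eta M)^r)=O(M^{-r})$. The important point is that the degree does not depend on the length of the walk.

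Fix $z\in G$, and let $p_1(x,y)=x$ and $p_2(x,y)=y$. For words $v,w,w'$ and $\alpha,\beta\in\{1,2\}$, define
\[
\Omega_{\alpha\beta}(v,w,w')=\{(p_\alpha\zeta_1,p_\beta\zeta_2):\ \zeta\in v(z),\ \zeta_1\in w(\zeta),\ \zeta_2\in w'(\zeta)\}
\]
and
\[
\Lambda_{\alpha\beta}(v,w,w')=-\sum_ic_i\log\sup_{\Omega_{\alpha\beta}(v,w,w')}\rho_i^\delta .
\]
Let $\tau$ gather the parameters of the three words. Combine \eqref{endpoint} with the Taylor expansion of $\rho_i$ at $(p_\alpha z,p_\beta z)$, in which the displacements are $O(1/M)$. We find that $\rho_i(p_\alpha\zeta_1+\delta u,p_\beta\zeta_2+\delta u')$ is within $O(\delta^{N+1})$ of a polynomial $R_i(\tau,u,u')$ of degree at most $D$. Since $\rho_i^\delta\ge\delta^N$,
\begin{equation}\label{R}
\log\rho_i^\delta(p_\alpha\zeta_1,p_\beta\zeta_2)=\log\sup_{u,u'\in\Box}|R_i(\tau,u,u')|+O(1).
\end{equation}
We draw three consequences.

First, take all the parameters independent and uniform. Lemma~\ref{poly}(iii) for $R_i$ shows that the expectation of \eqref{R} is within $O(1)$ of its supremum over $\tau$. By Lemma~\ref{moll},
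\begin{equation}\label{mean}
\E K^\delta(p_\alpha\zeta_1,p_\beta\zeta_2)\approx\Lambda_{\alpha\beta}(v,w,w').
\end{equation}

Second, call a word \emph{long} if it contains $(VW)^D$ as a subsequence. Any succession of at most $D$ moves can be performed within any long word, by setting the other parameters to $0$. Apply Lemma~\ref{poly}(ii) to $R_i$ as a function of the parameters of one of the three words, the other variables being fixed. We obtain that
\begin{equation}\label{sat}
\text{replacing a long word by another long word changes $\Lambda_{\alpha\beta}$ by $O(1)$.}
\end{equation}

Third, reversing the walk along $w$ gives the inclusions
\begin{align*}
\Omega_{\alpha\beta}(v,w,w')&\subset\Omega_{\alpha\beta}(vw,\emptyset,\bar ww'),\\
\Omega_{\alpha\beta}(v,\emptyset,\bar ww')&\subset\Omega_{\alpha\beta}(v\bar w,w,w').
\end{align*}
If $v$ is long, so are $vw$ and $v\bar w$. Then \eqref{sat} yields
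\begin{equation}\label{sym}
\Lambda_{\alpha\beta}(v,w,w')=\Lambda_{\alpha\beta}(v,\emptyset,\bar ww')+O(1).
\end{equation}

\subsubsection*{Step 3. Use of positivity}
From now on $v=(VW)^D$. We prove that for every $z\in G$,
\begin{equation}\label{key}
-\sum_ic_i\log\sup_{\zeta\in v(z)}\rho_i^\delta(p_1\zeta,p_2z)\ge k-o(k).
\end{equation}

Let $\zeta$ be the endpoint of the walk $v$ from $z$, with independent uniform parameters. For $H$-valued functions $F$ and $F'$, put $\langle F,F'\rangle=\E\langle F(\zeta),F'(\zeta)\rangle_H$, and let $\|\cdot\|$ be the associated seminorm. Let $VF$ and $WF$ be the averages of $F$ over one move with uniform parameter. In this way words act on functions.

With $h$ as in \eqref{h}, let $F_\alpha=h\circ p_\alpha$. Then $VF_1=F_1$, $WF_2=F_2$, and $\|wF_\alpha\|=O(\sqrt k)$. By \eqref{mean} and \eqref{sym}, for words $w,w'$ of length at most $8D$,
\begin{equation}\label{gram}
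\langle wF_\alpha,w'F_\beta\rangle\approx\Lambda_{\alpha\beta}(v,\emptyset,\bar ww').
\end{equation}
So $V$ and $W$ behave like self-adjoint operators on these vectors, up to errors $o(k)$.

Let $\Gamma=WVVW$ and $F=F_2-\Gamma^DF_2$. We have $\bar\Gamma=\Gamma$, and $\Gamma^j$ is long for $j\ge D$. Expanding the square and using \eqref{gram} and \eqref{sat}, we get $\|\Gamma^DF\|^2\approx0$. For $1\le j<D$, \eqref{gram} gives
\[
\|\Gamma^jF\|^2\approx\langle\Gamma^{j-1}F,\Gamma^{j+1}F\rangle\le O(\sqrt k)\,\|\Gamma^{j+1}F\| .
\]
As $D$ does not depend on $k$, downward induction shows that $\|\Gamma F\|=o(\sqrt k)$. Hence
\[
\|VWF\|^2\approx\langle F,\Gamma F\rangle\approx0,
\]
and so $\langle F_1,VWF\rangle\approx0$. By the definition of $F$ and \eqref{gram}, this means that
\begin{align*}
\Lambda_{12}(v,\emptyset,VW\Gamma^D)&\approx\langle F_1,VWF_2\rangle=\langle F_1,VF_2\rangle\\
&\approx\langle VF_1,F_2\rangle=\langle F_1,F_2\rangle=\E K^\delta(\zeta).
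\end{align*}
The last term is at least $k-o(k)$ by \eqref{onZ}. Finally, $\bar v$ is a subsequence of $\Gamma^D$, so the walk $VW\Gamma^D$ can lead from any point of $v(z)$ back to $z$. Thus $\Omega_{12}(v,\emptyset,VW\Gamma^D)$ contains $p_1(v(z))\times\{p_2z\}$, and \eqref{key} follows.

\subsubsection*{Step 4. Labels}
Let $\mathcal V$ be the space of polynomials of degree less than $r$ on $\R^d$. To each $z\in G$ we attach the norm on $\mathcal V$ given by
\[
\|P\|_z=\sup\{|P(p_1\zeta+\delta u)|:\ \zeta\in v(z),\ u\in\Box\}.
\]

We claim that if $z,z'\in G$ differ by one move, then $\|\cdot\|_{z'}\le C\|\cdot\|_z$. Indeed, $v(z')\subset w(z)$, where $w=Vv$ or $w=Wv$. Let $x(\tau)$ be the first component of the endpoint of the walk $w$ from $z$, and let $\tilde x(\tau)$ be its polynomial approximation \eqref{endpoint}. Since $|x-\tilde x|\le\delta$, Lemma~\ref{poly}(i) shows that $\sup_u|P(x(\tau)+\delta u)|$ and $\sup_u|P(\tilde x(\tau)+\delta u)|$ are comparable. The polynomial $P(\tilde x(\tau)+\delta u)$ has degree at most $D$ in $\tau$. By Lemma~\ref{poly}(ii), we lose only a constant factor by restricting to walks with at most $D$ non-trivial moves. These end in $v(z)$, which proves the claim.

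Endow the set of all norms on $\mathcal V$ with the distance $\sup_{P\ne0}|\log(\|P\|/\|P\|')|$, and choose a maximal $1$-separated subset. Call its elements \emph{labels}. The number of labels in a ball is bounded in terms of the radius and of $\dim\mathcal V$ only. Indeed, closed balls are compact by the Arzel\`a--Ascoli theorem, the linear group acts by isometries, and by John's theorem it brings every norm within bounded distance of a fixed Euclidean one.

Give each $z\in G$ a label within distance $1$ of $\|\cdot\|_z$. The points of $G$ with a given first component $x$ fall into $O(\eta^{-d})$ groups, according to the cube of side $\eta$ containing $s(z)$. Two points in the same group differ by a $V$-move. By the claim, the points of $G$ with first component $x$ therefore carry $O(M^{2d})$ different labels. The same holds for the second component.

For each label, let $S$ be the finite set of points of $G\cap\mathcal L$ which carry it, and put
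\[
A=T\cap(p_1S+\delta\Box),\qquad B=T\cap(p_2S+\delta\Box).
\]
Let $\mathcal P_k$ consist of the pairs of non-empty sets obtained in this way, for all labels and all $G$. By \eqref{cover}, the sets $A\times B$ cover $\{K\ge k\}\cap T^2$. A point of $T$ is within $\delta$ of at most $3^d$ points of each of $p_1\mathcal L$ and $p_2\mathcal L$. So it lies in $A\cup B$ for $O(k^qM^{4d})$ pairs, which is at most $e^{5d\epsilon k}$ for large $k$.

It remains to bound $K$ from below on $A\times B$. Let $(x,y)\in A\times B$, and choose $z',z\in S$ with $|x-p_1z'|\le\delta$ and $|y-p_2z|\le\delta$. As $z$ and $z'$ have the same label,
\[
|P_i(x,y)|\le\|P_i(\cdot,y)\|_{z'}\le e^2\|P_i(\cdot,y)\|_z .
\]
By \eqref{taylor} and the bound $\rho_i^\delta\ge\delta^N$, this gives
\[
|\rho_i(x,y)|\le C\sup_{\zeta\in v(z)}\rho_i^\delta(p_1\zeta,p_2z).
\]
Now \eqref{key} shows that $L(x,y)\ge k-o(k)$, hence $K(x,y)\ge k-o(k)$. Since $\epsilon$ is arbitrary, {\bf (P)} holds. \qed

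\section{Proof of Theorem~\ref{main}}\label{pfmain}

We follow Kahane's scheme \cite{K85}, which applies the chaos in small independent steps, and we use a truncated second moment as in \cite{Ber}. The averages of the field over balls are replaced by variables attached to the pairs in {\bf (P)}.

\subsection{Test variables}

A \emph{test variable} is a standard Gaussian variable of the form $\xi=\int\sum_{j\le n}X_j\,\dd\theta$, where $\theta$ is a measure on $T$. Its \emph{profile} is the continuous function
\[
u(x)=\int\sum_{j\le n}K_j(x,y)\,\theta(\dd y).
\]

\begin{lemma}\label{test}
Let $A$ and $B$ be non-empty compact sets with $K>\ell>0$ on $A\times B$. There is a test variable whose profile is at least $\sqrt\ell$ everywhere on $A$, or everywhere on $B$.
\end{lemma}

\begin{proof}
By compactness, $K_{\le n}=\sum_{j\le n}K_j$ exceeds $\ell$ on $A\times B$ for some $n$. Let $\theta_A$ and $\theta_B$ minimise $\iint K_{\le n}\,\dd\theta\,\dd\theta$ among probability measures on $A$ and on $B$, with minima $e_A$ and $e_B$. By the Cauchy--Schwarz inequality $e_Ae_B\ge\ell^2$, so we may suppose $e_B\ge\ell$. Perturbing $\theta_B$ towards a Dirac mass shows that $\int K_{\le n}(y,\cdot)\,\dd\theta_B\ge e_B$ for all $y\in B$. Take $\theta=\theta_B/\sqrt{e_B}$.
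\end{proof}

Let $\nu$ be a $Q$-regular probability measure, and $\mu=Q\cdot\nu$. The Peyri\`ere measure $\widetilde{\mathbb Q}(\dd\omega,\dd x)=\PP(\dd\omega)\mu(\dd x)$ has second marginal $\nu$, and its first marginal is absolutely continuous with respect to $\PP$. On events depending only on $x,X_1,\dots,X_n$, it has density $Q_n(x)$ with respect to $\PP\otimes\nu$. By the Cameron--Martin formula, for every test variable,
\begin{equation}\label{one}
\text{under $\widetilde{\mathbb Q}$ and given $x$, the variable $\xi-u(x)$ is standard Gaussian.}
\end{equation}
If moreover $I_1(\nu)<\infty$, and $g$ is a standard Gaussian variable, then for every Borel $f\ge0$,
\begin{equation}\label{two}
\E\iint f(\xi,x,y)\,\dd\mu\,\dd\mu\le\iint e^{K(x,y)}\,\E f\big(g+u(x)+u(y),x,y\big)\,\dd\nu\,\dd\nu .
\end{equation}
For bounded continuous $f$, this follows from the Cameron--Martin formula for $Q_n\cdot\nu$ and Fatou's lemma. It extends to Borel $f$ because both sides define finite measures on $\R\times T^2$.

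\begin{lemma}\label{thick}
Let $0<2a<b$. For each large integer $k$, let $H_k$ be a union of $O(e^{ak})$ compact sets $B$, each of which has a test variable $\xi_B$ with profile at least $\sqrt{bk}$ on $B$. Then $\limsup_kH_k$ is null for every $Q$-regular measure.
\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $2a<\lambda^2<b$. By the Borel--Cantelli lemma, $\PP$-almost surely, hence $\widetilde{\mathbb Q}$-almost surely, for large $k$ all the variables $\xi_B$ of level $k$ are at most $\lambda\sqrt k$.

On the other hand, for each $k$ such that $x\in H_k$, select the first set $B$ of level $k$ containing $x$. By \eqref{one}, the conditional probability given $x$ that $\xi_B\le\lambda\sqrt k$ is at most $e^{-(\sqrt b-\lambda)^2k/2}$. So $\widetilde{\mathbb Q}$-almost surely this happens only finitely often. It follows that $x$ lies in finitely many $H_k$.
\end{proof}

\begin{lemma}\label{flat}
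Suppose that {\bf (S)} holds. If $\nu$ is $Q$-regular, or if $\ldim_K(\nu)>0$, then the set of flat points is $\nu$-null.
\end{lemma}

\begin{proof}
Cover the image under $\phi$ of this set by $O(e^{dk})$ closed balls of radius $e^{-k}$ centered in it. Let $B$ be the preimage of one of them. By Taylor's formula, $K>3dk$ on $B\times B$ for large $k$, uniformly in $B$. Lemma~\ref{test} with $A=B$ and Lemma~\ref{thick} settle the first case. In the second case, $\nu\in\mathcal R(sK)$ for some $s>0$. By the second moment criterion, $\nu$ is regular for the chaos with kernel $sK$, which has the same flat points.
\end{proof}

\subsection{Proof of (a) and (b)}

In (a) and in the first assertion of (b), Lemma~\ref{flat} shows that $\nu$ is a countable sum of restrictions to compact sets without flat points. It is enough to treat each of them. So by Theorem~\ref{structure} we may assume that {\bf (P)} holds, and also that $\|\nu\|=1$.

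Given a small $\epsilon$, Lemma~\ref{test} attaches a test variable $\xi_{A,B}$, with profile $u_{A,B}$, to each pair in $\mathcal P_k$. Exchanging $A$ and $B$ when necessary, we may assume that
\[
u_{A,B}\ge\sqrt{(1-\epsilon)k}\quad\text{on }B,
\]
and that $\{K\ge k\}$ is covered by the sets $A\times B$ and $B\times A$. From now on $k$ is an integer.

\begin{lemma}\label{step}
Suppose that {\bf (P)} holds and $\ldim_K(\nu)>1$. Then $\nu$ is $Q$-regular, and almost surely $\ldim_K(Q\cdot\nu)\ge\ldim_K(\nu)-1/2$.
\end{lemma}

\begin{proof}
By countable additivity, it is enough to consider a probability measure with $I_s(\nu)<\infty$ and $s>1$, and to show that $\mu=Q\cdot\nu$ belongs to $\mathcal R(tK)$ for $0<t<s-1/2$. Such a measure $\nu$ is $Q$-regular by the second moment criterion.

For large $j$, let $E_j$ be the random set of points $x$ such that
\[
\xi_{A,B}\le u_{A,B}(x)+2\sqrt{\epsilon k}\quad\text{for all $k\ge j$ and all $(A,B)\in\mathcal P_k$ with $x\in A$}.
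\]
By \eqref{one}, $\E\mu(T\setminus E_j)\le\sum_{k\ge j}e^{\epsilon k}e^{-2\epsilon k}$. So $\mu$ is almost surely carried by $\bigcup_jE_j$.

Let $\Delta_k=\{k\le K<k+1\}$. For $k\ge j$, the symmetry of $K$ and \eqref{two} give
\begin{align*}
\E\,\mu^{\otimes2}(E_j^2\cap\Delta_k)
&\le2\sum_{(A,B)\in\mathcal P_k}\iint_{(A\times B)\cap\Delta_k}e^{K}\,\PP\big(g+u_{A,B}(y)\le2\sqrt{\epsilon k}\big)\,\nu(\dd x)\nu(\dd y)\\
&\le2e^{\epsilon k}\,e^{k+1}\,e^{-sk}I_s(\nu)\exp\Big(-\frac k2\big(\sqrt{1-\epsilon}-2\sqrt\epsilon\big)^2\Big).
\end{align*}
For small $\epsilon$, this bound multiplied by $e^{tk}$ is summable. Moreover $\mu^{\otimes2}(K=\infty)=0$ by \eqref{two}. Hence $\E I_t(\mu|_{E_j})<\infty$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Choose an integer $n$ with $\ldim_K(\nu)>1/2+1/n$. The chaos $Q$ has the law of a product $Q^{(1)}\cdots Q^{(n)}$ of independent chaos with kernel $K/n$. This kernel satisfies {\bf (P)}, and $\ldim_{K/n}=n\,\ldim_K$.

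Set $\mu_0=\nu$ and $\mu_{j+1}=Q^{(j+1)}\cdot\mu_j$. Apply Lemma~\ref{step} repeatedly, conditionally on the previous steps. For $j<n$ we obtain that, almost surely,
\[
\ldim_K(\mu_j)\ge\ldim_K(\nu)-\frac j{2n}>\frac1n,
\]
and that $\mu_j$ is $Q^{(j+1)}$-regular. By Proposition~\ref{comp}, $\nu$ is $Q$-regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $\nu$ be $Q$-regular and $0<s<1/2$. Choose $\epsilon$ such that $2(s+3\epsilon)<1-\epsilon$. Call $(A,B)\in\mathcal P_k$ \emph{heavy} if $\nu(A)\ge e^{-(s+2\epsilon)k}$. Since $\sum_{\mathcal P_k}\nu(A)\le e^{\epsilon k}$, there are at most $e^{(s+3\epsilon)k}$ heavy pairs. Let $H_k$ be the union of their sets $B$.

By Lemma~\ref{thick}, $\nu$ is carried by the union of the sets $E_j=T\setminus\bigcup_{k\ge j}H_k$. For $k\ge j$,
\[
\nu^{\otimes2}\big(E_j^2\cap\{K\ge k\}\big)\le2\sum_{(A,B)\text{ not heavy}}\nu(A)\nu(B)\le2e^{-(s+2\epsilon)k}e^{\epsilon k}.
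\]
So $I_s(\nu|_{E_j})<\infty$. This proves that $\ldim_K(\nu)\ge1/2$.

Finally, let $\nu$ be any measure which is not $Q$-singular. Then $\E(Q\cdot\nu)\le\nu$ is non-zero and $Q$-regular, so $\udim_K(\nu)\ge1/2$ by the first assertion.
\end{proof}

\subsection{Proof of (c)}

By the zero-one law, $Q\cdot\nu\ne0$ almost surely, and $\ldim_{K'}(Q\cdot\nu)$ is almost surely equal to a constant $t_0$. Let $t_1$ be the supremum in the statement. The set
\[
\mathcal C=\{(a,b)\in[0,\infty)^2:\ \nu\in\mathcal R(aK+bK')\}
\]
is convex by H\"older's inequality, and is stable under decreasing a coordinate. It contains a point $(s,0)$ with $s>1/2$. For $t>0$, let $Q'$ be a chaos with kernel $2tK'$, independent of $Q$. Parts (a) and (b) apply both to $Q'$ and to $QQ'$, whose kernel is $K+2tK'$.

Suppose that $t<t_1$. Then $\mathcal C$ contains $(1/2,t')$ for some $t'>t$. Taking a convex combination with $(s,0)$, we see that it contains $(1+\epsilon)(1/2,t)$ for some $\epsilon>0$. By (a), $\nu$ is $QQ'$-regular. By Proposition~\ref{comp}, $Q\cdot\nu$ is almost surely $Q'$-regular, so $t_0\ge t$ by (b).

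Suppose that $t<t_0$. By (a) and Proposition~\ref{comp}, $\nu$ is $QQ'$-regular. By (b), $\mathcal C$ contains $(1-\epsilon)(1/2,t)$ for every $\epsilon\in(0,1)$. The segment from this point to $(s,0)$ crosses the line $a=1/2$ at a height which tends to $t$ as $\epsilon\to0$. Hence $t_1\ge t$.

Therefore $t_0=t_1$. \qed

\section{Proof of Theorem~\ref{counter}}\label{pfcounter}

The example is a cascade in which the weight of generation $j$ depends on the $j$-th letter and on a short prefix only.

\subsection{Choice of the parameters}

Since $s<1$, we can choose $\kappa>0$ and $a'$ such that
\[
a:=e^{s\kappa}-1<a'<\tfrac12(e^\kappa-1).
\]
Let $\mathsf w$ be a log-normal variable with mean $1$ whose logarithm has variance $\kappa$. Let $\mathsf m$ be the average of $b$ independent copies of $\mathsf w$, and $h_b=\E(\mathsf m\log\mathsf m)$. By the central limit theorem, the non-negative variable $b(\mathsf m\log\mathsf m-\mathsf m+1)$ converges in law to $\frac12(e^\kappa-1)g^2$ as $b\to\infty$, with $g$ standard Gaussian. By Fatou's lemma, $\liminf_bbh_b>a'$. So for $b$ large and $\ell=\lfloor b\log b/a'\rfloor$,
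\begin{equation}\label{param}
s\kappa+\frac{\ell a}b<\log b<\ell h_b .
\end{equation}
Fix such a $b$. Put $p=\ell+1$ and $n(j)=\lfloor j/p\rfloor$, so that $n(j)<j$ for $j\ge1$.

\subsection{The kernel}

Identify $(x_j)\in\{0,\dots,b-1\}^{\mathbb N}$ with the real number $\sum_{j\ge1}2x_j(2b)^{-j}$. Let $T$ be the resulting Cantor set and $\nu$ the uniform measure on it. The cylinder $[w]$ of a word of length $j$ lies in an interval $[c_w,c_w+(2b)^{-j}]$. The left endpoints of these intervals are at least $2(2b)^{-j}$ apart.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and supported in $[-1/3,4/3]$. For a word $v$ of length $n(j)$ and a letter $i$, let $\psi_{j,v,i}(x)$ be the sum of $\chi((2b)^j(x-c_w))$ over the words $w$ of length $j$ with prefix $v$ and last letter $i$. Define
\[
K'_j(x,y)=\kappa\sum_{v,i}\psi_{j,v,i}(x)\psi_{j,v,i}(y),\qquad K'=\sum_{j\ge1}K'_j,\qquad K=K'+\theta K_0,
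\]
where $\theta>0$ will be small. These kernels are $\sigma$-positive.

We have $|\partial^\alpha K'_j|\le C_\alpha(2b)^{j|\alpha|}$, and $K'_j(x,y)=0$ unless $|x-y|\le2(2b)^{-n(j)}$. So $K'$ is smooth off the diagonal, with $|\partial^\alpha K'|\le C'_\alpha|x-y|^{-p|\alpha|}$ for $|\alpha|\ge1$. For $c>0$, set
\[
\rho(x,y)=|x-y|^{\theta/c}e^{-K'(x,y)/c},
\]
extended by $0$ on the diagonal. As $K'\ge0$, the derivatives of order $j$ of $\rho$ are $O(|x-y|^{\theta/c-pj})$ near the diagonal. Thus $\rho\in C^r$ as soon as $\theta/c>p(r+1)$. Since $K=c\log(1/\rho)+O(1)$ on compact sets, this proves (i).

\subsection{Finite energy and singularity}

Write $x|_n$ for the prefix of length $n$ of $x\in T$. On $T\times T$,
\[
K'(x,y)=\kappa\,\#\{j\ge1:\ x|_{n(j)}=y|_{n(j)}\text{ and }x_j=y_j\}.
\]
Let $\Delta_n$ be the set of pairs whose longest common prefix has length $n$. It has $\nu^{\otimes2}$-measure at most $b^{-n}$. On $\Delta_n$, each index $j\le n$ contributes $\kappa$ to $K'$. The only other indices which can contribute are those with $n+1<j<p(n+1)$. There are at most $\ell(n+1)$ of them, and they contribute independently with probability $1/b$. Also $K_0\le n\log(2b)+O(1)$ on $\Delta_n$. Hence
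\[
\iint_{\Delta_n}e^{sK}\,\dd\nu\,\dd\nu\le C\,b^{-n}e^{s\kappa n}\Big(1+\frac ab\Big)^{\ell n}(2b)^{s\theta n}.
\]
By the first inequality in \eqref{param}, this is summable for small $\theta$. So $I_s(\nu)<\infty$.

Let $Q'$ be the chaos with kernel $K'$. On $T$, its $j$-th factor is a variable $\mathsf w_j(x|_{n(j)},x_j)$, where the $\mathsf w_j(v,i)$ are independent copies of $\mathsf w$. Let $w$ be a word of length $n$. For $j\le pn$, the prefix $x|_{n(j)}$ is constant on $[w]$. Integrating over the letters $x_{n+1},\dots,x_{pn}$, we find that $Q'_{pn}\cdot\nu([w])$ is $b^{-n}$ times a product of $n$ copies of $\mathsf w$ and $\ell n$ copies of $\mathsf m$, all independent.

Realise $Q$ as the product of $Q'$ and an independent chaos with kernel $\theta K_0$. For $t\in(0,1)$, Jensen's inequality and subadditivity give
\[
\E\|Q_{pn}\cdot\nu\|^t\le\E\|Q'_{pn}\cdot\nu\|^t\le\big(b^{1-t}\,\E(\mathsf w^t)\,\E(\mathsf m^t)^\ell\big)^n .
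\]
The logarithm of the expression in the outer parentheses vanishes at $t=1$. Its derivative there is $-\log b+\kappa/2+\ell h_b$, which is positive by \eqref{param}. So the right-hand side tends to $0$ for $t$ close to $1$. By Fatou's lemma, $Q\cdot\nu=0$ almost surely. \qed

\section{Proofs of Corollary~\ref{leb}, Theorem~\ref{image} and Corollary~\ref{power}}\label{pfappl}

\begin{proof}[Proof of Corollary~\ref{leb}]
The dimensions $\ldim_K$ and $\udim_K$ are invariant under $\sim$, so we compute them with the kernels $|\rho(x-y)|^{-s}$. If $s<\lambda(\rho)$, small cubes have finite energy. If $s>\lambda(\rho)$ and $E$ has positive measure, then $\mathbf 1_E*\mathbf 1_{-E}$ is bounded below by a positive constant near $0$, so $E$ has infinite energy. Both dimensions therefore equal $\lambda(\rho)$, and Theorem~\ref{main} applies to $\gamma^2K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{image}]
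Let $B\subset\R^m$ be a closed ball containing $\pi(T)$, and let $\hat\nu$ be the image of $\nu$ in $T\times B$ under $x\mapsto(x,\pi(x))$. On $T\times B$, let $K$ and $Q$ depend on the first coordinate only, and let $K'$ be $K_0$ applied to the second coordinate. Both kernels satisfy {\bf (S)}, and $\ldim_K(\hat\nu)=\ldim_K(\nu)$.

The convergence of $Q_n\cdot\nu$ against bounded Borel functions, recalled in Section~\ref{prelim}, shows that $Q\cdot\hat\nu$ is the image of $Q\cdot\nu$ under the same map. A measure on $T\times B$ belongs to $\mathcal R(tK')$ if and only if its projection to $B$ belongs to $\mathcal R(tK_0)$. Hence
\[
\ldim_{K'}(Q\cdot\hat\nu)=\ldim_H(\pi_*(Q\cdot\nu)),
\]
and Theorem~\ref{main}(c) gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{power}]
The measures $\nu$ and $\mu$ have positive lower dimension, the latter by Theorem~\ref{main}(c). So they have no atoms. Their $n$-th powers are therefore carried by a fixed countable family of products $T_1\times\dots\times T_n$ of pairwise disjoint compact sets. By the zero-one law, the two powers almost surely charge the same products. Both quantities in the statement are infima over these products, so it is enough to work on one of them.

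There, let $\widehat Q$ be the chaos associated with the fields $X_j(x_1)+\dots+X_j(x_n)$. Its kernel is
\[
\widehat K(x,y)=\sum_{i,i'}K(x_i,y_{i'})=\gamma^2\sum_i\log\frac1{|x_i-y_i|}+O(1).
\]
It satisfies {\bf (S)}, and the restriction of $\nu^{\otimes n}$ has $\ldim_{\widehat K}>1/2$. Moreover
\[
\prod_iQ_j(x_i)=\widehat Q_j(x)\exp\sum_{i<i'}\sum_{l\le j}K_l(x_i,x_{i'}),
\]
and the last factor lies between $1$ and a constant independent of $j$ and $x$. So $\mu^{\otimes n}$ and $\widehat Q\cdot\nu^{\otimes n}$ are comparable on $T_1\times\dots\times T_n$, and Theorem~\ref{image} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As}
Assouad, P. ``Plongements lipschitziens dans $\R^n$.'' \textit{Bull. Soc. Math. France} 111 (1983): 429--448.

\bibitem{BF}
Barral, J., and D.-J. Feng. ``Dimensions of random statistically self-affine Sierpinski sponges in $\R^k$.'' \textit{J. Math. Pures Appl.} 149 (2021): 254--303.

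\bibitem{BJ}
Barral, J., and X. Jin. ``On the action of multiplicative cascades on measures.'' \textit{Int. Math. Res. Not.} (2022).

\bibitem{Ber}
Berestycki, N. ``An elementary approach to Gaussian multiplicative chaos.'' \textit{Electron. Commun. Probab.} 22 (2017), no. 27.

\bibitem{BK}
Bolthausen, E., and N. Kistler. ``On a nonhierarchical version of the generalized random energy model.'' \textit{Ann. Appl. Probab.} 16 (2006): 1--14.

\bibitem{CCW}
Carbery, A., M. Christ and J. Wright. ``Multidimensional van der Corput and sublevel set estimates.'' \textit{J. Amer. Math. Soc.} 12 (1999): 981--1015.

\bibitem{CH}
Chevalier, A., and E. Hrushovski. ``Piecewise interpretable Hilbert spaces.'' arXiv:2110.05142.

\bibitem{vdD}
van den Dries, L. \textit{Tame topology and o-minimal structures.} Cambridge University Press, Cambridge, 1998.

\bibitem{FJ}
Falconer, K. J., and X. Jin. ``Exact dimensionality and projection properties of Gaussian multiplicative chaos measures.'' \textit{Trans. Amer. Math. Soc.} 372, no. 4 (2019).

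\bibitem{Fan}
Fan, A.-H. ``Sur les dimensions de mesures.'' \textit{Studia Math.} 111 (1994): 1--17.

\bibitem{K85}
Kahane, J.-P. ``Sur le chaos multiplicatif.'' \textit{Ann. Sci. Math. Qu\'ebec} 9 (1985): 105--150.

\bibitem{K87}
Kahane, J.-P. ``Positive martingales and random measures.'' \textit{Chin. Ann. Math.} 8B (1987): 1--12.

\bibitem{KP}
Kahane, J.-P., and J. Peyri\`ere. ``Sur certaines martingales de Benoit Mandelbrot.'' \textit{Adv. Math.} 22 (1976): 131--145.

\bibitem{La}
Lacoin, H. ``Critical Gaussian multiplicative chaos for singular measures.'' arXiv:2304.05781.

\bibitem{Man}
Mandelbrot, B. B. ``Possible refinement of the lognormal hypothesis concerning the distribution of energy dissipation in intermittent turbulence.'' In \textit{Statistical Models and Turbulence}, Lecture Notes in Physics 12, Springer, 1972, pp. 333--351.

\bibitem{NSW}
Nagel, A., E. M. Stein and S. Wainger. ``Balls and metrics defined by vector fields I: Basic properties.'' \textit{Acta Math.} 155 (1985): 103--147.

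\bibitem{RV}
Rhodes, R., and V. Vargas. ``Gaussian multiplicative chaos and applications: a review.'' \textit{Probab. Surv.} 11 (2014): 315--392.

\bibitem{ST}
Sato, H., and M. Tamashiro. ``Multiplicative chaos and random translation.'' \textit{Ann. Inst. H. Poincar\'e Probab. Stat.} 30 (1994): 245--264.

\bibitem{Sh}
Shamov, A. ``On Gaussian multiplicative chaos.'' \textit{J. Funct. Anal.} 270 (2016): 3224--3261.

\bibitem{Tao}
Tao, T. ``Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets.'' \textit{Contrib. Discrete Math.} 10 (2015): 22--98.

\bibitem{TW}
Tao, T., and J. Wright. ``$L^p$ improving bounds for averages along curves.'' \textit{J. Amer. Math. Soc.} 16 (2003): 605--638.

\bibitem{WW}
Waymire, E. C., and S. C. Williams. ``Multiplicative cascades: dimension spectra and dependence.'' \textit{J. Fourier Anal. Appl.}, Kahane Special Issue (1995): 589--609.

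\bibitem{Yo}
Yomdin, Y. ``Volume growth and entropy.'' \textit{Israel J. Math.} 57 (1987): 285--300.

\end{thebibliography}
\end{document}
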